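\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Conjecture $\mathcal O$ and Gamma Conjecture I\\ for Kronecker Moduli Spaces with Many Arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

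\begin{abstract}
Let $M$ be the moduli space of stable representations of the $m$-Kronecker quiver with coprime dimension vector $(a,b)$, $a\le b$. It is a Fano manifold of Picard number one. We prove Conjecture $\mathcal O$ and Gamma Conjecture I for $M$, in their original form, whenever $m\ge 5b^{3/2}/a$. The main step is an extremal problem for two polynomials, each of which has modulus one at the roots of the other.
\end{abstract}

\section{Introduction}

The cohomology of a Fano manifold $F$ carries the operator $c_1(F)*$ of quantum multiplication, with all quantum parameters set to $1$. It also contains the Gamma class $\widehat\Gamma_F=\prod_k\Gamma(1+\epsilon_k)$, where the $\epsilon_k$ are the Chern roots of $T_F$. Galkin, Golyshev and Iritani proposed that the two are related through the largest eigenvalue.

\begin{conjecture}[Conjecture $\mathcal O$, \cite{GGI}]
Let $F$ have index $m$, and let $\delta$ be the spectral radius of $c_1(F)*$. Then $\delta$ is an eigenvalue of multiplicity one, and every eigenvalue of modulus $\delta$ equals $\zeta\delta$ with $\zeta^m=1$.
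\end{conjecture}

\begin{conjecture}[Gamma Conjecture I, \cite{GGI}]
Assume that $F$ satisfies Conjecture $\mathcal O$. Then the flat section $s_F(0,z)$ of the quantum connection attached to $\widehat\Gamma_F$, defined in \eqref{flat}, is $O(z^{-k}e^{-\delta/z})$ for some $k$ as $z\to0^+$.
\end{conjecture}

These statements are known for Grassmannians \cite{GGI}, flag varieties \cite{CL,Chow}, Fano threefolds of Picard number one \cite{GZ}, Fano complete intersections in projective space \cite{GI,SS,Ke} and del Pezzo surfaces \cite{HKLY}, among other cases. Both fail for certain toric Fano manifolds of Picard number two \cite{GHIKLS}. In those examples the positive critical point of the mirror does not give the eigenvalue of largest modulus. A proof therefore has to control the whole spectrum. We know of no counterexample of Picard number one.

This paper deals with the Kronecker moduli spaces $M(m;a,b)$, a three-parameter family of Fano manifolds of Picard number one. For $a=1$ they are Grassmannians. Meng \cite{Meng} computed the quantum cohomology of the sixfold $M(3;2,3)$, and Conjecture $\mathcal O$ for it can be read off from the eigenvalues found there. We are not aware of other known cases in this family.

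\begin{thm}\label{main}
Let $1\le a\le b$ be coprime integers and let $m\ge 5b^{3/2}/a$. Then $M(m;a,b)$ satisfies Conjecture $\mathcal O$ and Gamma Conjecture I.
\end{thm}

For each dimension vector this leaves out only finitely many $m$. The hypothesis holds for a proportion tending to $1$ of the triples $(m,a,b)$, with $a\le b$ coprime, in a large cube. The result also passes along the isomorphisms $M(m;a,b)\cong M(m;b,a)\cong M(m;b,mb-a)$ of \cite{Drezet}. We do not settle the remaining cases, which include $m=3,4$.

In Corollary \ref{spectrum} we use the abelian/nonabelian correspondence to describe the spectrum. Every eigenvalue has the form $m\sum_{i,j}(y_j-x_i)$, where
\begin{equation}\label{bethe}
\prod_{j=1}^b(y_j-x_i)^m=(-1)^{a-1}\quad(1\le i\le a),\qquad
\prod_{i=1}^a(y_j-x_i)^m=(-1)^{b-1}\quad(1\le j\le b).
\end{equation}
We do not solve these equations. In Proposition \ref{gap} we keep only their absolute values, and show that if the eigenvalue is large then all the differences $y_j-x_i$ lie in one half-plane. In that half-plane a concavity argument identifies the largest eigenvalue (Proposition \ref{max}). Gamma Conjecture I then follows by antisymmetrizing a toric oscillatory integral, in the manner of the proof for Grassmannians in \cite{GGI}.

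\section{Geometry of Kronecker Moduli Spaces}

Throughout, $a,b,m$ are as in Theorem \ref{main}, and $\ii=\sqrt{-1}$.

\begin{construction}[Kronecker moduli]
The group $G=(GL_a\times GL_b)/\C^*$ acts on $V=\mathrm{Hom}(\C^a,\C^b)^{\oplus m}$. Its diagonal torus $T$ has Lie algebra $\ft=\C^{a+b}/\C(1,\dots,1)$, with real form $\ft_\R$ and cocharacter lattice $\Lambda$. We write points of $\ft$ as $\sigma=(x_1,\dots,x_a,y_1,\dots,y_b)$, and put
\[
w_{ij}=y_j-x_i,\qquad H=\sum_{i,j}w_{ij}.
\]
The $w_{ij}$ are the weights of $V$, each with multiplicity $m$, and $H$ generates the character group of $G$. Let $M=M(m;a,b)=V/\!\!/_HG$. As $a,b$ are coprime, $G$ acts freely on the semistable locus, which is nonempty since $mab>a^2+b^2$. By \cite[Corollary 5.2]{FRS}, $M$ is a Fano manifold of dimension $mab-a^2-b^2+1$, Picard number one and index $m$, with $c_1(M)=mH$.
\end{construction}

\begin{construction}[Abelian quotient]
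Let $X=V/\!\!/_HT$. It is the moduli space, for dimension vector $(1,\dots,1)$, of the quiver with $a$ sources, $b$ sinks and $m$ arrows from each source to each sink. By coprimality it is a smooth projective toric variety. The unstable locus has codimension at least $m$, so $H^2(X,\C)=\ft^*$ and $H_2(X,\Z)=\Lambda$. It is Fano with $c_1(X)=mH$. Its $mab$ toric divisors have classes $w_{ij}$, each repeated $m$ times.
\end{construction}

The Weyl group $\fS=\fS_a\times\fS_b$ acts on $X$. We choose the positive roots so that their half-sum is
\[
\rho=\sum_j\Big(j-\frac{b+1}2\Big)y_j-\sum_i\Big(i-\frac{a+1}2\Big)x_i .
\]
Let $N$ be the number of positive roots and $\Delta$ their product. Then $\dim X=\dim M+2N$. A superscript $\sgn$ denotes the anti-invariant part of an $\fS$-module.

\begin{Proposition}[\cite{ES,Martin}]
Every class in $H^*(X)^{\sgn}$ has the form $\Delta f$ with $f\in\C[\ft]^{\fS}$. Sending $\Delta f$ to the characteristic class on $M$ defined by $f$ gives an isomorphism $\Phi:H^*(X)^{\sgn}\to H^*(M)$.
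\end{Proposition}

\begin{Lemma}\label{gammaclass}
Put $\mathrm{Alt}=\sum_{g\in\fS}\sgn(g)g$. Then $\Phi\big(\mathrm{Alt}(e^{-2\pi\ii\rho}\,\widehat\Gamma_X)\big)=(-2\pi\ii)^N\,\widehat\Gamma_M$.
\end{Lemma}
\begin{proof}
The class $\widehat\Gamma_X=\prod\Gamma(1+w_{ij})^m$ is invariant. By the Weyl denominator formula,
\[
\mathrm{Alt}(e^{-2\pi\ii\rho})=\prod_{\alpha>0}(-2\ii\sin\pi\alpha)=(-2\pi\ii)^N\Delta\prod_{\alpha>0}\frac1{\Gamma(1+\alpha)\Gamma(1-\alpha)} .
\]
In $K$-theory, $T_M$ is associated with the virtual representation $V-\mathfrak g$. The formula follows.
\end{proof}

\section{Quantum Cohomology Ring}

For a Fano manifold $F$ with dual bases $\{\gamma_k\},\{\gamma^k\}$ of $H^*(F)$, define
\[
S_F(z)\gamma=\gamma+\sum_{d\ne0}\sum_kQ^d\Big\langle\gamma,\frac{\gamma_k}{z-\psi}\Big\rangle_{0,2,d}\gamma^k .
\]
The inverse of $S_F(z)$ is the adjoint of $S_F(-z)$. For $D\in H^2(F)$, with $\partial_DQ^d=(D\cdot d)Q^d$, we have
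\begin{equation}\label{qde}
(D\cup{}+z\partial_D)\circ S_F=S_F\circ(D*{}+z\partial_D).
\end{equation}
Let $\mu$ act on $H^{2k}(F)$ by $k-\frac12\dim F$. For $\tau\in H^2(F,\C)$ and $z>0$, the flat section attached to the Gamma class is
\begin{equation}\label{flat}
s_F(\tau,z)=S_F(z)^{-1}\big|_{Q=e^\tau}\;z^{-\mu}z^{c_1(F)}\big(e^{-\tau}\,\widehat\Gamma_F\big).
\end{equation}
It is entire in $\tau$ and satisfies $z\partial_Ds_F=-D*s_F$, see \cite{Iritani,GGI}.

Let $\ft^\circ\subset\ft$ be the open set where no $w_{ij}$ vanishes, and define
\[
\mathcal Q:\ft^\circ\to\mathrm{Hom}(\Lambda,\C^*),\qquad \mathcal Q(\sigma)(\lambda)=\prod_{i,j}w_{ij}(\sigma)^{m\,w_{ij}(\lambda)} .
\]

\begin{Proposition}[\cite{Batyrev,Givental}]\label{toric}
Sending linear forms to divisor classes identifies $\C[\ft^\circ]$, viewed as a $\C[\Lambda]$-algebra through $\mathcal Q$, with the small quantum cohomology ring $H^*(X)\otimes\C[\Lambda]$. In particular $\mathcal Q$ is a finite morphism. Moreover,
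\[
S_X(z)1=\sum_\lambda Q^\lambda I_\lambda,\qquad
I_\lambda=\prod_{i,j}\left(\frac{\prod_{k\le0}(w_{ij}+kz)}{\prod_{k\le w_{ij}(\lambda)}(w_{ij}+kz)}\right)^{m}.
\]
\end{Proposition}

The next statement is a case of the abelian/nonabelian correspondence proposed in \cite{BCK,CKS}. We deduce it from the theorems of Webb and Zhou.

\begin{Proposition}\label{abel}
After the specialization $Q^\lambda=(-1)^{2\rho(\lambda)}q^{H(\lambda)}$, we have $S_M\circ\Phi=\Phi\circ S_X$ on $H^*(X)^{\sgn}$.
\end{Proposition}
\begin{proof}
For $g\in\C[\ft]$, put $I_g=\sum_\lambda Q^\lambda g(\sigma+z\lambda)I_\lambda$. By Proposition \ref{toric} and \eqref{qde}, $I_g=S_XP_g$, where $P_g$ has no negative powers of $z$ and reduces to $g$ at $Q=0$. We now specialize $Q$. The specialization is $\fS$-invariant, so $S_X$ commutes with $\fS$. Hence $I_{\Delta f}$ and $P_{\Delta f}$ are anti-invariant for $f\in\C[\ft]^\fS$.

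Let $I^M_f$ be the quasimap $I$-function of $M$ with one insertion, namely the characteristic class $f$ of the universal $G$-bundle at the base point $0\in\mathbb P^1$. Up to a factor $z$, it is the first derivative at the origin, in the direction $f$, of the big $I$-function of \cite{CKbig}. Webb's formula for the big $I$-function \cite{Webb} gives
\[
I^M_f=\Phi(I_{\Delta f}).
\]
Indeed, in that formula a pair of roots $\pm\alpha$ contributes the factor $(-1)^{\alpha(\lambda)}(\alpha+z\alpha(\lambda))/\alpha$.

Since $q$ has degree $m\ge2$, homogeneity gives $I^M_1=1+O(z^{-2})$. The mirror map is therefore trivial. By Zhou's wall-crossing theorem \cite{Zhou}, the two-pointed $0^+$-quasimap invariants of $M$ then agree with its Gromov--Witten invariants.

We use the localization argument of \cite[Section 5]{CK}. Consider the one-pointed $0^+$-quasimap graph spaces, with the marked point constrained to lie over $\infty\in\mathbb P^1$. There are no rational tails, so the source curve is isomorphic to $\mathbb P^1$ near $0$ and the insertion $f$ is defined. Push it forward, $\C^*$-equivariantly, by evaluation at the marked point, and sum over all degrees. The spaces are proper, so the result has no negative powers of $z$. By localization it equals $S_M(-z)^*I^M_f=S_M(z)^{-1}I^M_f$.

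Thus $U=S_M^{-1}\Phi S_X$ sends every $P_{\Delta f}$ into $H^*(M)[z][[q]]$. The $P_{\Delta f}$ span $H^*(X)^{\sgn}[z][[q]]$, as one sees modulo $q$. So $U$ has no negative powers of $z$. But $U=\Phi+O(z^{-1})$, hence $U=\Phi$.
\end{proof}

\begin{Corollary}\label{spectrum}
Let $Z\subset\ft^\circ$ be the finite scheme defined by \eqref{bethe}. At $q=1$, the operator $c_1(M)*$ is conjugate to multiplication by $mH$ on $\C[Z]^{\sgn}$.
\end{Corollary}
\begin{proof}
By \eqref{qde} and Proposition \ref{abel}, $\Phi$ intertwines the two quantum multiplications by $H$. The fibre of $\mathcal Q$ over the character $\lambda\mapsto(-1)^{2\rho(\lambda)}$ is $Z$. Now apply Proposition \ref{toric}.
\end{proof}

\section{An Extremal Problem}

Consider the map
\[
\ell:\ft^\circ\to\ft_\R^*,\qquad \langle\ell(\sigma),u\rangle=\sum_{i,j}w_{ij}(u)\log|w_{ij}(\sigma)| .
\]
We have $\ell=\frac1m\log|\mathcal Q|$, and $\mathcal Q$ is a finite map between smooth varieties of the same dimension. Hence $\ell$ is proper and open. The equation $\ell(\sigma)=0$ says that the monic polynomials with roots $x_i$ and $y_j$ each have modulus one at the roots of the other. It holds on $Z$, and it is preserved when $\sigma$ is multiplied by a scalar of modulus one. Let
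\[
\Omega=\{\sigma\in\ft\mid \Re w_{ij}(\sigma)>0\text{ for all }i,j\}.
\]
We will bound $\Re H$ on $\ell^{-1}(0)\setminus\Omega$.

\subsection{Real Configurations}

\begin{definition}
A point $u=(x,y)\in\ft_\R$ is \emph{ordered} if the function
\[
n(t)=\tfrac1a\#\{i\mid x_i\le t\}-\tfrac1b\#\{j\mid y_j\le t\}
\]
is nonnegative on $\R$. This holds, for instance, if all $w_{ij}(u)\ge0$.
\end{definition}

Let $k$ be the continuous odd function $k(t)=t(1-\log|t|)$.

\begin{Lemma}\label{ordered}
If $u$ is ordered and some $w_{ij}(u)\le0$, then $\sum_{i,j}k(w_{ij}(u))\le ab-a/6$.
\end{Lemma}
\begin{proof}
Let $k_0$ be equal to $k$ on $[0,e]$ and to $0$ elsewhere. We first check that
\begin{equation}\label{pair}
k(p)+k(p')\le k_0(p)+k_0(p')\qquad\text{if }p+p'\ge0 .
\end{equation}
Since $k\le k_0$ on $[-e,\infty)$, we may assume that $p<-e$. Then $p'\ge|p|>e$. As $k$ decreases on $[1,\infty)$, the left side $k(p')-k(|p|)$ is at most $0$, which proves \eqref{pair}.

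Sort the $x_i$ and the $y_j$ increasingly. For $0<s<1$ put $x(s)=x_{\lceil as\rceil}$ and $y(s)=y_{\lceil bs\rceil}$. As $u$ is ordered, $x(s)\le y(s)$. We have
\[
\sum_{i,j}k(w_{ij})=\frac{ab}2\int_0^1\!\!\int_0^1\Big[k\big(y(s)-x(s')\big)+k\big(y(s')-x(s)\big)\Big]\,ds\,ds',
\]
and the same formula holds for $k_0$. So \eqref{pair} gives $\sum k(w_{ij})\le\sum k_0(w_{ij})$. With $E=1-k_0\ge0$, it remains to show that $\sum E(w_{ij})\ge a/6$.

We have $E=1$ outside $(0,e)$. On $(0,e)$ we have $E(t)\ge(1-\sqrt t)^2$, because $\log\sqrt t\ge1-1/\sqrt t$. Relabel the coordinates so that $w_{11}\le0$. For $i,j\ge2$ we claim that
\begin{equation}\label{triple}
\frac{E(w_{1j})+E(w_{i1})}{b-1}+E(w_{ij})\ge\frac1{6b}.
\end{equation}
This is clear if one of the three arguments lies outside $(0,e)$. Otherwise let $\alpha,\beta,\gamma$ be their square roots, in this order. From $w_{ij}=w_{1j}+w_{i1}-w_{11}$ we get $\gamma\ge(\alpha+\beta)/\sqrt2$, that is,
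\[
\frac{1-\alpha}{\sqrt2}+\frac{1-\beta}{\sqrt2}+(\gamma-1)\ge\sqrt2-1 .
\]
By the Cauchy--Schwarz inequality,
\[
\frac16<(\sqrt2-1)^2\le b\left(\frac{(1-\alpha)^2+(1-\beta)^2}{b-1}+(1-\gamma)^2\right),
\]
which proves \eqref{triple}. Sum \eqref{triple} over $i,j\ge2$, use $a\le b$, and add $E(w_{11})=1$. We obtain
\[
\sum_{i,j}E(w_{ij})\ge1+\frac{(a-1)(b-1)}{6b}\ge1+\frac{a-2}6>\frac a6.\qedhere
\]
\end{proof}

For $\sigma\in\ft^\circ$, define a symmetric bilinear form on $\ft$ by
\[
B_\sigma(v,v')=\sum_{i,j}\frac{w_{ij}(v)\,w_{ij}(v')}{w_{ij}(\sigma)} .
\]
It is the differential of any local branch of $L(\sigma)=\sum_{i,j}\log(w_{ij}(\sigma))\,w_{ij}\in\ft^*$. Note that $\Re L=\ell$ and $\mathcal Q=e^{mL}$.

\begin{Lemma}\label{definite}
If $\sigma\in\ft^\circ$ is real and $B_\sigma$ is positive definite on $\ft_\R$, then $\sigma$ is ordered.
\end{Lemma}
\begin{proof}
For $\Im t>0$, put
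\[
G_x(t)=\frac1a\sum_i\frac1{t-x_i},\qquad G_y(t)=\frac1b\sum_j\frac1{t-y_j}.
\]
Let $v\in\ft$ be the nonzero vector with coordinates $1/(t-x_i)$ and $1/(t-y_j)$. Then
\[
\Im\big(G_x\overline{G_y}\big)=\frac{\Im t}{ab}\sum_{i,j}\frac{y_j-x_i}{|t-x_i|^2|t-y_j|^2}=\frac{\Im t}{ab}\,B_\sigma(v,\bar v)>0 .
\]
So the real rational function $G_x/G_y$ maps the upper half-plane to itself. It is therefore strictly increasing between its real poles.

Suppose that the minimum of $n$ is negative. It is attained on a bounded component $J$ of $\R\setminus\{x_i,y_j\}$. The function $n$ jumps down at the left end of $J$ and up at the right end, so $J=(y_j,x_i)$ for some $i,j$. Now $G_x/G_y$ vanishes at $y_j$ and has a pole at $x_i$. Hence it takes the value $1$ at some $t_0\in J$, and $G_x(t_0)=G_y(t_0)$.

On the upper half-plane consider
\[
h(t)=\frac1a\sum_i\log(t-x_i)-\frac1b\sum_j\log(t-y_j),
\]
with principal logarithms. The function $\Im h$ is harmonic, bounded and nonconstant, with boundary values $-\pi n$. So it attains its supremum along $J$, across which $h$ extends holomorphically. Hopf's lemma gives $h'(t_0)\ne0$. This is a contradiction, since $h'=G_x-G_y$.
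\end{proof}

\begin{remark}
Up to a constant, $G_x/G_y$ is the logarithmic Gauss map of the plane curve $t\mapsto\big(\prod(t-x_i),\prod(t-y_j)\big)$. The property used above, that this map is real only at real points, is familiar from Mikhalkin's work on Harnack curves \cite{Mikhalkin}.
\end{remark}

\subsection{Complex Configurations}

\begin{Proposition}\label{gap}
If $\ell(\sigma_0)=0$ and $\sigma_0\notin\Omega$, then $\Re H(\sigma_0)\le ab-a/6$.
\end{Proposition}
\begin{proof}
For every $\sigma\in\ft^\circ$ we have
\begin{equation}\label{identity}
\Re H(\sigma)=\sum_{i,j}\Re w_{ij}\,\big(1-\log|w_{ij}|\big)+\langle\ell(\sigma),\Re\sigma\rangle .
\end{equation}
We will prove the inequality
\begin{equation}\label{star}
\Re H(\sigma)\le ab-\frac a6+\langle\ell(\sigma),\Re\sigma\rangle
\end{equation}
in two cases.

\emph{Case 1: $\sigma\in\partial\Omega\cap\ft^\circ$.} Here $0\le\Re w_{ij}\le|w_{ij}|$, so each summand in \eqref{identity} is at most $k(\Re w_{ij})$. The point $\Re\sigma$ is ordered and some $\Re w_{ij}$ vanishes. Lemma \ref{ordered} gives \eqref{star}.

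\emph{Case 2: $\sigma\notin\overline\Omega$ is a local maximum of $\Re H$ on $\ell^{-1}(\varepsilon)$, where $\varepsilon$ is a regular value of the restriction of $\ell$ to $\ft^\circ\cap\ft_\R$.} Choose a branch of $L$ near $\sigma$. We have
\begin{equation}\label{dH}
dH=\sum_{i,j}w_{ij}\,d\log w_{ij}=\langle dL,\sigma\rangle .
\end{equation}
Fix $0\neq\xi\in\ft_\R^*$. Since $L$ has discrete fibres, the preimage of the complex line $L(\sigma)+\ii s\xi$ contains a curve through $\sigma$ on which $s$ is nonconstant. On a branch of this curve $s$ takes all small complex values, and by \eqref{dH}
\[
H=H(\sigma)+\ii s\,\xi(\sigma)+o(|s|).
\]
The points with real $s$ lie in $\ell^{-1}(\varepsilon)$. Maximality forces $\Im\xi(\sigma)=0$. As $\xi$ was arbitrary, $\sigma$ is real.

By the choice of $\varepsilon$, the real form $B_\sigma$ is nondegenerate, so $L$ is a local coordinate. By \eqref{dH}, the Hessian of $H$ in this coordinate is the inverse form $B_\sigma^{-1}$. At the point with coordinate $L(\sigma)+\ii\xi$, for small real $\xi$, we get
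\[
\Re H=H(\sigma)-\tfrac12B_\sigma^{-1}(\xi,\xi)+O(|\xi|^3).
\]
Hence $B_\sigma$ is positive definite, and $\sigma$ is ordered by Lemma \ref{definite}. Some $w_{ij}(\sigma)$ is negative. Lemma \ref{ordered} and \eqref{identity} give \eqref{star}.

We can now conclude. If $\sigma_0\in\partial\Omega$, Case 1 applies. Otherwise use Sard's theorem to choose regular values $\varepsilon\to0$ as in Case 2. Since $\ell$ is proper and open, the sets $\ell^{-1}(\varepsilon)\setminus\Omega$ are compact, uniformly bounded, and contain points tending to $\sigma_0$. A maximum of $\Re H$ on such a set falls under one of the two cases. Letting $\varepsilon\to0$ in \eqref{star} proves the Proposition.
\end{proof}

\section{Eigenvalues of the First Chern Class}

On $\Omega$ we use principal logarithms to define $L$. For $\sigma\in\Omega$, write
\[
w_{ij}(\sigma)=r_{ij}e^{\ii\theta_{ij}},\quad|\theta_{ij}|<\frac\pi2,\qquad \varphi_i=\sum_j\theta_{ij},\qquad \psi_j=\sum_i\theta_{ij}.
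\]
If $\ell(\sigma)=0$, then $L(\sigma)$ is the linear form $\ii\big(\sum_j\psi_jy_j-\sum_i\varphi_ix_i\big)$.

\begin{Lemma}\label{mono}
The form $B_\sigma$ is nondegenerate for $\sigma\in\Omega$, and $L:\Omega\to\ft^*$ is an open embedding. If $\sigma\in\Omega$ and $\ell(\sigma)=0$, then
\begin{itemize}
\item $\psi_j=\psi_{j'}$ implies $y_j=y_{j'}$, and $\psi_j>\psi_{j'}$ implies $\Im y_j>\Im y_{j'}$;
\item $\varphi_i=\varphi_{i'}$ implies $x_i=x_{i'}$, and $\varphi_i>\varphi_{i'}$ implies $\Im x_i<\Im x_{i'}$.
\end{itemize}
\end{Lemma}
\begin{proof}
On $\Omega$ we have $\Re B_\sigma(v,\bar v)>0$ for $v\ne0$. This gives nondegeneracy. As $\Omega$ is convex, integrating along a segment gives $\Re\langle L(\sigma+v)-L(\sigma),\bar v\rangle>0$, so $L$ is injective. If $\ell(\sigma)=0$, then
\[
\ii(\psi_j-\psi_{j'})=\sum_i(\log w_{ij}-\log w_{ij'})=c\,(y_j-y_{j'}),\qquad c=\sum_i\int_0^1\frac{ds}{sw_{ij}+(1-s)w_{ij'}},
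\]
and $\Re c>0$. This proves the statement on the $y_j$. The proof for the $x_i$ is the same.
\end{proof}

\begin{Proposition}\label{conifold}
There is a unique $\sigma^\circ\in\Omega$ with $L(\sigma^\circ)=2\pi\ii\rho/m$. It lies in $Z$, its stabilizer in $\fS$ is trivial, and $H(\sigma^\circ)$ is real and greater than $ab-a/6$.
\end{Proposition}
\begin{proof}
Put
\[
\eta_{ij}=\frac{2\pi}m\left(\frac{i-\frac{a+1}2}b+\frac{j-\frac{b+1}2}a\right),\qquad\text{so that}\qquad\sum_{i,j}\eta_{ij}w_{ij}=\frac{2\pi\rho}m .
\]
The hypothesis $m\ge5b^{3/2}/a$ gives
\[
|\eta_{ij}|\le\frac{2\pi(b-1)}{5b^{3/2}}<\frac12,\qquad
\sum_{i,j}\eta_{ij}^2=\frac{\pi^2}{3m^2}\left(\frac{a(a^2-1)}b+\frac{b(b^2-1)}a\right)\le\frac{2\pi^2a}{75}.
\]

Suppose that $\sigma\in\Omega$ satisfies $L(\sigma)=2\pi\ii s\rho/m$ for some $s\in[0,1]$. Pair the real part of this equation with the vector $x_i=0$, $y_j=1$, and the imaginary part with $\Im\sigma$. We find
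\[
\sum\log r_{ij}=0,\qquad \sum(s\eta_{ij}-\theta_{ij})\,r_{ij}\sin\theta_{ij}=0 .
\]
By concavity, $\cos(s\eta_{ij})\le\cos\theta_{ij}-(s\eta_{ij}-\theta_{ij})\sin\theta_{ij}$. Multiply by $r_{ij}$ and sum. Using $t\ge1+\log t$, and $\log\cos\eta\ge-\frac35\eta^2$ for $|\eta|\le\frac12$, we obtain
\[
\Re H(\sigma)\ge\sum r_{ij}\cos(s\eta_{ij})\ge ab+\sum\log\cos(s\eta_{ij})\ge ab-\frac{2\pi^2}{125}\,a .
\]
Since $2\pi^2/125<1/6$, Proposition \ref{gap} shows that the compact set
\[
\ell^{-1}(0)\cap\{\Re H\ge ab-2\pi^2a/125\}
\]
is contained in $\Omega$. So the set of $s\in[0,1]$ with $2\pi\ii s\rho/m\in L(\Omega)$ is closed. It is open by Lemma \ref{mono}. It contains $0$, because $L$ vanishes where all $w_{ij}=1$. Hence it contains $1$, and $\sigma^\circ$ exists and is unique.

We have $\mathcal Q(\sigma^\circ)=e^{2\pi\ii\rho}$, so $\sigma^\circ\in Z$. Its stabilizer is trivial because that of $\rho$ is. The longest element $g_0\in\fS$ sends $\rho$ to $-\rho$. By injectivity of $L$ we get $\overline{\sigma^\circ}=g_0\sigma^\circ$, and so $H(\sigma^\circ)$ is real.
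\end{proof}

We mark the quantities attached to $\sigma^\circ$ with a circle. In particular
$\varphi^\circ_{i+1}-\varphi^\circ_i=\psi^\circ_{j+1}-\psi^\circ_j=2\pi/m$.

\begin{Proposition}\label{max}
Let $\sigma_1\in Z$ satisfy $|H(\sigma_1)|\ge H(\sigma^\circ)$. Then $\sigma_1$ is a reduced point of $Z$. Either it is fixed by a transposition, or $\sigma_1\in\zeta\,\fS\sigma^\circ$ for some $\zeta$ with $\zeta^m=1$.
\end{Proposition}
\begin{proof}
Write $\sigma_1=\zeta\sigma$ with $|\zeta|=1$ and $H(\sigma)=|H(\sigma_1)|$. Then $\ell(\sigma)=0$ and $H(\sigma)>ab-a/6$, so $\sigma\in\Omega$ by Proposition \ref{gap}. The form $B_{\sigma_1}=\zeta^{-1}B_\sigma$ is nondegenerate. Hence $\mathcal Q$ is \'etale at $\sigma_1$, and $\sigma_1$ is reduced.

Assume that no transposition fixes $\sigma$. By Lemma \ref{mono}, its phases $\varphi_i$ are distinct, and so are its phases $\psi_j$. By \eqref{bethe}, the differences $\varphi_i-\varphi_{i'}$ and $\psi_j-\psi_{j'}$ lie in $\frac{2\pi}m\Z$. After sorting the coordinates, the sequences $\varphi_i-\varphi_i^\circ$ and $\psi_j-\psi_j^\circ$ are therefore nondecreasing.

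The sequences $-\Im x^\circ_i$ and $\Im y_j^\circ$ are increasing by Lemma \ref{mono}. Since $H(\sigma^\circ)$ is real, we can choose a representative of $\sigma^\circ$ for which both have sum zero. Chebyshev's sum inequality gives
\begin{equation}\label{cheb}
\sum_{i,j}(\theta_{ij}-\theta^\circ_{ij})\Im w^\circ_{ij}=\sum_j(\psi_j-\psi_j^\circ)\Im y_j^\circ-\sum_i(\varphi_i-\varphi_i^\circ)\Im x_i^\circ\ge0 .
\end{equation}
For each pair $(i,j)$ we have
\begin{equation}\label{point}
\Re w_{ij}\Big(1-\log\frac{r_{ij}}{r^\circ_{ij}}\Big)\le r^\circ_{ij}\cos\theta_{ij}\le\Re w^\circ_{ij}-(\theta_{ij}-\theta^\circ_{ij})\Im w_{ij}^\circ .
\end{equation}
The first inequality says that $k(r_{ij}/r_{ij}^\circ)\le1$, and it is strict unless $r_{ij}=r^\circ_{ij}$. The second is the concavity of the cosine, and it is strict unless $\theta_{ij}=\theta_{ij}^\circ$.

Sum \eqref{point} over all $(i,j)$. The logarithmic terms cancel because $\ell(\sigma)=\ell(\sigma^\circ)=0$. With \eqref{cheb}, we get $H(\sigma)\le H(\sigma^\circ)$, with equality only if $\sigma=\sigma^\circ$. By hypothesis equality holds. Finally, $\sigma^\circ$ and $\zeta\sigma^\circ$ both solve \eqref{bethe}, so $\zeta^{ma}=\zeta^{mb}=1$. As $a,b$ are coprime, $\zeta^m=1$.
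\end{proof}

\begin{thm}\label{O}
Conjecture $\mathcal O$ holds for $M$, with $\delta=mH(\sigma^\circ)$.
\end{thm}
\begin{proof}
We use Corollary \ref{spectrum} and decompose $\C[Z]^{\sgn}$ according to the $\fS$-orbits in $Z$. An orbit of reduced points contributes nothing if one of its points is fixed by a transposition. It contributes one dimension if it is free. By Propositions \ref{conifold} and \ref{max}, the eigenvalues of modulus at least $mH(\sigma^\circ)$ are exactly the numbers $\zeta\,mH(\sigma^\circ)$ with $\zeta^m=1$, and each has multiplicity one.
\end{proof}

\begin{remark}
For $a=1$ we have $w_{1j}(\sigma^\circ)=e^{\ii\psi_j^\circ}$. This recovers the known value $\delta=m\sin(\pi b/m)/\sin(\pi/m)$ for $\mathrm{Gr}(b,m)$.
\end{remark}

\section{Gamma Class and Quantum Cohomology}

Index the toric divisors of $X$ by $e$, and let $w_e$ be the class of the $e$-th one. Put
\[
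K=\Big\{v\in\R^{mab}\ \Big|\ \sum_ev_ew_e=0\Big\}.
\]
Note that $\sum_ev_e=0$ on $K$. We write $(\cdot,\cdot)$ for the Poincar\'e pairing.

\begin{Proposition}[Iritani, \cite{Iritani}]\label{iritani}
For positive numbers $c_e$ and $z$, and a suitable Lebesgue measure $dv$ on $K$,
\[
\int_K\exp\Big(-\frac1z\sum_ec_e\exp(v_e)\Big)dv=z^{\dim X/2}\big(s_X(\tau,z),1\big),\qquad\tau=\sum_e\log(c_e)\,w_e .
\]
\end{Proposition}

\begin{Lemma}\label{decay}
We have $s_X(2\pi\ii\rho,z)=O(z^{-\dim X/2}e^{-\delta/z})$ as $z\to0^+$.
\end{Lemma}
\begin{proof}
Both sides of Proposition \ref{iritani} are holomorphic in $c$ on the domain $\Re c_e>0$, so the identity holds there. Take $c_e=w_e(\sigma^\circ)$. Then $\tau=mL(\sigma^\circ)=2\pi\ii\rho$. For $v\in K$,
\[
R(v):=\Re\sum_ec_e\exp(v_e)\ge\sum_ew_e(\Re\sigma^\circ)(1+v_e)=mH(\sigma^\circ)=\delta .
\]
So for $0<z\le1$ the integrand is bounded in modulus by $e^{-\delta/z}e^{\delta-R(v)}$.

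Let $g$ be a polynomial in divisor classes. Vary $\tau$ by letting $\log c$ depend on it affinely, and apply the operator $g(-z\partial)$ to both sides. On the left, the integrand is multiplied by a polynomial in $z$ and the $c_e\exp(v_e)$. The result is still $O(e^{-\delta/z})$. On the right, we use
\[
-z\partial_D(s_X,\gamma)=(s_X,\,D*\gamma-z\partial_D\gamma).
\]
We obtain $z^{\dim X/2}(s_X,\gamma_g(z))$, where $\gamma_g(z)$ is polynomial in $z$ and $\gamma_g(0)$ is $g$ evaluated with the quantum product. Since $Z$ is a finite subscheme of $\ft$, Proposition \ref{toric} shows that finitely many classes $\gamma_g(0)$ form a basis of $H^*(X)$. The corresponding $\gamma_g(z)$ form a basis with bounded dual basis for small $z$. The estimate follows.
\end{proof}

\begin{thm}\label{gamma}
Gamma Conjecture I holds for $M$.
\end{thm}
\begin{proof}
The point $Q=e^{2\pi\ii\rho}$ is the specialization of Proposition \ref{abel} at $q=1$. There the operators $S_X$, $\mu$ and $c_1(X)$ commute with $\fS$. The map $\Phi$ intertwines them with $S_M$, $\mu$ and $c_1(M)$. For $\mu$, this holds because $\Phi$ lowers complex degree by $N$ and $\dim X=\dim M+2N$. By \eqref{flat} and Lemma \ref{gammaclass},
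\[
s_M(0,z)=(-2\pi\ii)^{-N}\,\Phi\big(\mathrm{Alt}\;s_X(2\pi\ii\rho,z)\big).
\]
Lemma \ref{decay} gives the required bound, and $\delta$ is the spectral radius by Theorem \ref{O}.
\end{proof}

Theorems \ref{O} and \ref{gamma} together prove Theorem \ref{main}.

\end{document}
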